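\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Symmetry of partially decaying solutions]{Symmetry of partially decaying solutions to semilinear elliptic equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u(y,z)$ be a bounded positive solution to $-\Delta u=f(u)$ on $\R^M\times\R^n$ which decays in $z$, uniformly in $y$, with $f$ nonincreasing near the origin. Farina, Malchiodi and Rizzi proved that $u$ is radial in $z$ if it is periodic in $y$. We show that the condition $\inf_y u(y,0)>0$ is enough, for all $M$ and $n$. This condition is automatic unless the equation has a positive solution decaying in $n+1$ variables. For $-\Delta u+u=u^p$ with $n\geq2$ and $p\geq\frac{n+3}{n-1}$, this gives symmetry for every $M$, with no assumption on the behaviour in $y$.
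\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J61, 35B06, 35B08, 35B09}

\section{Introduction}

We study bounded positive solutions to
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in }\R^N=\R^M\times\R^n,
\end{equation}
where $M,n\geq1$, and we write $x=(y,z)$ with $y\in\R^M$, $z\in\R^n$. The function $f$ belongs to $C^1([0,\infty))$ and, except in Theorem \ref{thfast}, satisfies
\begin{equation}\label{condf}
f(0)=0,\qquad f'\leq0\ \text{ on }(0,\varepsilon)\ \text{ for some }\varepsilon>0.
\end{equation}
If $u(x)\to0$ as $|x|\to\infty$, then $u$ is radial about some point, with negative radial derivative. This is the theorem of Gidas, Ni and Nirenberg \cite{GNN}, in the form given by Li and Ni \cite{LN}. Farina, Malchiodi and Rizzi \cite{FMR} asked whether the partial decay
\begin{equation}\label{dec}
u(y,z)\to0\quad\text{as }|z|\to\infty,\text{ uniformly in }y,
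\end{equation}
implies the corresponding partial symmetry: for some $z^0\in\R^n$,
\begin{equation}\label{sym}
u=u(y,|z-z^0|),\qquad (z-z^0)\cdot\nabla_zu<0\ \text{ for }z\neq z^0.
\end{equation}
Their answer for general $M$ and $n$ is the following.

\begin{theorem}[{\cite[Theorem 2]{FMR}}]\label{thFMR}
Assume \eqref{condf}. A bounded positive solution to \eqref{eq} which satisfies \eqref{dec} and is periodic in each of the variables $y_1,\dots,y_M$ satisfies \eqref{sym}.
\end{theorem}

Without periodicity, Busca and Felmer \cite{BF} and Gui, Malchiodi and Xu \cite{GMX} obtained symmetry results for $M=1$. Further theorems in \cite{FMR} prescribe the behaviour of $u$ or of $\nabla_yu$ as $y$ tends to infinity. We refer to the introduction of \cite{PV} for more background.

Our main result replaces periodicity with a lower bound. It requires no recurrence and no asymptotic behaviour in $y$, and it holds in all dimensions.

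\begin{theorem}\label{thmain}
Assume \eqref{condf}, and let $u>0$ be a bounded solution to \eqref{eq} satisfying \eqref{dec}. If
\begin{equation}\label{low}
\inf_{y\in\R^M}u(y,0)>0,
\end{equation}
then $u$ satisfies \eqref{sym}.
\end{theorem}

\begin{remark}
By the Harnack inequality, \eqref{low} holds as soon as there are $\delta,R>0$ such that every ball of radius $R$ in $\R^M$ contains a point where $u(y,0)\geq\delta$. Hence Theorem \ref{thmain} contains Theorem \ref{thFMR}, and it covers all solutions which are quasiperiodic or almost periodic in $y$. Quasiperiodic solutions have been constructed by Pol\'a\v{c}ik and Valdebenito \cite{PV}.
\end{remark}

Next we identify what happens when \eqref{low} fails. As in \cite{FMR}, limits of translates play a central role. We call \emph{profile} of $u$ any $C^2_{loc}$ limit of functions $u(y+y^j,z)$, where $y^j$ is a sequence in $\R^M$, bounded or not.

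\begin{theorem}\label{thalt}
Assume \eqref{condf}, and let $u>0$ be a bounded solution to \eqref{eq} satisfying \eqref{dec}. Then either \eqref{sym} and \eqref{low} hold or, after a rotation of $\R^M$, $u$ has a positive profile $v$ such that
\begin{equation}\label{decmore}
v(y,z)\to0\quad\text{as }|(y_1,z)|\to\infty,\text{ uniformly in }y_2,\dots,y_M.
\end{equation}
\end{theorem}

So the question of \cite{FMR} has an affirmative answer for every equation that has no bounded positive solution decaying in $n+1$ variables. This can be checked on $f$. We set $F(s)=\int_0^sf$.

\begin{theorem}\label{thpower}
Let $f(0)=0>f'(0)$, and let $u>0$ be a bounded solution to \eqref{eq} satisfying \eqref{dec}. If
\begin{equation}\label{poh}
(n-1)sf(s)>2(n+1)F(s)\qquad\text{for }0<s\leq\sup u,
\end{equation}
then \eqref{sym} and \eqref{low} hold. In particular, if $n\geq2$ and $p\geq\frac{n+3}{n-1}$, then for any $M$ every bounded positive solution to
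\begin{equation}\label{power}
-\Delta u+u=u^p
\end{equation}
satisfying \eqref{dec} is radial in $z$ about some $z^0$.
\end{theorem}

\begin{remark}
Such solutions exist when $(n-2)p<n+2$; the periodic solutions of Dancer \cite{D} are examples. The cubic equation with $n=3$ is one case covered by Theorem \ref{thpower}. For $M=1$, symmetry for exponents between the critical ones of $\R^{n+1}$ and $\R^n$ is due to \cite{GMX}, where the proof rests on a conserved Hamiltonian.

The exponent $\frac{n+3}{n-1}$ is optimal for \eqref{low}, since below it the ground state of $\R^{n+1}$ violates \eqref{low}. For smaller exponents, and for $n=1$, we do not decide whether solutions violating \eqref{low} must be symmetric.
\end{remark}

For $n=1$, \cite[Theorem 6]{FMR} gives symmetry assuming \eqref{low}, $\nabla_yu\to0$, $f\in C^2$ and an algebraic decay rate in $z$. Its authors ask whether \eqref{low} can be dropped, and they drop it for $N=2$. By Theorem \ref{thmain} and the next corollary, either of the first two assumptions suffices alone.

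\begin{corollary}\label{corgrad}
Assume \eqref{condf}, and let $u>0$ be a bounded solution to \eqref{eq} satisfying \eqref{dec}. If $\nabla_yu(y,z)\to0$ as $|y|\to\infty$ for every $z$, then $u$ satisfies \eqref{sym}.
\end{corollary}

Finally, as for fully decaying solutions \cite{GNN,Li}, the monotonicity of $f$ can be traded for a decay rate. This allows nonlinearities such as $u^p$ and $u^p-u^q$, $1<p<q$.

\begin{theorem}\label{thfast}
Theorem \ref{thmain} remains true if \eqref{condf} is replaced by the following assumptions: $f(0)=0$, $|f'(s)|\leq Cs^\beta$ near $0$ and $u(y,z)\leq C|z|^{-m}$, where $m,\beta>0$ and $m\beta>2$.
\end{theorem}

Let us describe the proof of Theorem \ref{thmain}. Planes $\{x_N=\lambda\}$ moved from above and from below stop at two heights $\ol$ and $\ul$. Without periodicity the contact may occur at infinity, and one only gets two unrelated symmetric profiles. We lower large spheres instead, one over each point $q\in\R^M$. Each sphere stops at an actual contact point, near which $u$ is almost symmetric. The key estimate, Proposition \ref{propkey}, forces spheres over distant points to have distant contact points. It follows that $u$ is almost symmetric about $\{x_N=\ol\}$ over a subset of $\R^M$ of density one. The same holds for $\ul$, so the two sets meet and $\ol=\ul$.

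Several ingredients come from elsewhere. Comparison with Kelvin transforms is the method of moving spheres, see \cite{LZ}, and slightly tilted reflections go back to Korevaar, Kusner and Solomon \cite{KKS}. The measure estimate for contact points is modelled on the Krylov--Safonov theory \cite{KS}, in the form used by Savin \cite{S} for level sets of phase transitions. The use of convexity in place of a localizing barrier was suggested by Mooney's paper \cite{Mo}.

Sections 2 and 3 contain the proof of Theorem \ref{thmain}. Theorem \ref{thalt} and Corollary \ref{corgrad} are proved in Section 4, Theorem \ref{thpower} in Section 5 and Theorem \ref{thfast} in Section 6.

\section{Starting the moving sphere procedure}

A bounded solution is bounded in $C^{2,\alpha}(\R^N)$, so every sequence $y^j$ has a subsequence which defines a profile. Profiles solve \eqref{eq} and inherit \eqref{dec} and \eqref{low}. Since $f(u)/u$ is bounded, the Harnack inequality gives
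\begin{equation}\label{harnack}
\sup_{B_R(x)}u\leq C_R\,u(x)\qquad\text{for all }x\in\R^N.
\end{equation}
In particular a profile is either positive or identically zero. We also write $x=(x',x_N)=(y,z',x_N)$ and $u_\lambda(x)=u(x',2\lambda-x_N)$.

In Sections 2 and 3, $u$ is as in Theorem \ref{thmain}, and constants may depend on $u$, $f$ and $N$. We put $\delta_0=\inf_yu(y,0)$ and fix $L\geq1$ such that
\begin{equation}\label{defL}
u<\min\{\varepsilon,2^{-N}\delta_0\}\qquad\text{for }|z|\geq L.
\end{equation}
Although $u$ may decay very slowly, $f(u)$ does not.

\begin{lemma}\label{lemomega}
There is a continuous nonincreasing function $\omega:\R\to[0,\infty)$ such that $\int_0^\infty r\omega(r)\,dr<\infty$ and $f(u(x))\geq-\omega(|z|)$ for $|z|\geq L$.
\end{lemma}

\begin{proof}
The function $g=-f$ is nonnegative and nondecreasing on $[0,\varepsilon]$, and $m(r)=\sup_{|z|\geq r}u$ is Lipschitz and nonincreasing. We take $\omega(r)=g(m(\max\{r,L\}))$. Only the integrability needs a proof, for which we use the nondegeneracy argument from the obstacle problem \cite{Ca}.

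Let $r\geq L$, let $x^0$ be a point of $\{|z|\geq2r\}$, and suppose $0<a<g(u(x^0))$. The function $u-a|x-x^0|^2/(2N)$ cannot attain its maximum over $\overline{B_r(x^0)}$ at an interior point, because there we would have $u\geq u(x^0)$ and hence $\Delta u=g(u)>a$. Thus $u(x^0)+ar^2/(2N)\leq m(r)$. It follows that
\[
r^2g(m(2r))\leq2N\big(m(r)-m(2r)\big).
\]
We conclude by noting that $\int_L^\infty(m(r)-m(2r))\frac{dr}r\leq\int_L^{2L}m(r)\frac{dr}r$.
\end{proof}

For $\rho>16L$, $q\in\R^M$ and $b\in\R$, let $B=B(\rho,q,b)$ be the open ball of radius $\rho$ centred at $o=(q,0,b+\rho)$. Its lowest point is $(q,0,b)$. We set
\[
d=\rho-|x-o|,\qquad\kappa=\frac{\rho}{|x-o|},\qquad x^B=o+\kappa^2(x-o),
\]
\[
w_B(x)=\kappa^{N-2}u(x^B)-u(x).
\]
We work in the shell $A=\{0<d<\rho/2\}$, where $1\leq\kappa\leq1+2d/\rho$ and $d\leq x_N-b$. We have $w_B=0$ on $\partial B$, and the formula for the Kelvin transform gives
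\begin{equation}\label{kelvin}
-\Delta w_B=\kappa^{N+2}f(u(x^B))-f(u(x)).
\end{equation}
We say that $B$ is \emph{admissible} if $b\geq-L$ and $w_B\geq0$ in $B\cap\{|z|\leq L\}$. When $b\geq-L$, this last set lies in $\{d\leq2L\}$, and hence in $A$.

\begin{lemma}\label{lemtail}
There is a constant $C_1$ such that $w_B\geq-C_1d/\rho$ in $A$ for every admissible ball $B$.
\end{lemma}

\begin{proof}
At a point of $A$ where $w_B<0$ we have $|z|>L$ and $u(x^B)<u(x)<\varepsilon$, so $f(u(x^B))\geq f(u(x))$. Moreover $|z|\geq x_N\geq d-L$. By \eqref{kelvin} and Lemma \ref{lemomega}, at such a point
\[
-\Delta w_B\geq(\kappa^{N+2}-1)f(u)\geq-\frac{C}{\rho}\,d\,\omega(d-L).
\]
We may assume $C\geq2\sup u$. Define $\Theta$ by
\[
\Theta(0)=0,\qquad\Theta'(s)=1+\int_s^\infty r\omega(r-L)\,dr.
\]
Then $s\leq\Theta(s)\leq\Theta'(0)s$. Since $|\nabla d|=1$ and $\Delta d<0$, we also have $-\Delta(\Theta(d))>d\,\omega(d-L)$. Therefore $w_B+C\Theta(d)/\rho$ has negative Laplacian wherever it is negative. It is nonnegative on $\partial A$, hence in $A$.
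\end{proof}

If $\rho\to\infty$ with $q$ and $b$ fixed, then $w_B\to u_b-u$ and $d\to x_N-b$ pointwise. Balls with $b\geq L$ do not meet $\{|z|\leq L\}$, so they are admissible. By Lemma \ref{lemtail}, the number
\[
\ol=\inf\big\{\mu:\ u_\lambda\geq u\text{ in }\{x_N>\lambda\}\text{ for all }\lambda\geq\mu\big\}
\]
is at most $L$. Comparing $u$ and $u_\lambda$ at $z=0$ and using \eqref{defL}, we get $\ol\geq-L/2$. By continuity, $u_{\ol}\geq u$ in $\{x_N>\ol\}$.

Now we lower the spheres, and define
\[
b_\rho(q)=\inf\big\{\mu:\ B(\rho,q,b)\text{ is admissible for all }b\geq\mu\big\}.
\]
The \emph{critical ball} $B=B(\rho,q,b_\rho(q))$ is admissible, by continuity. The ball $B(\rho,q,-L)$ is not: the inversion in it sends the point $(q,0)$ into $\{x_N\leq-2L\}$, and \eqref{defL} applies. Hence $-L<b_\rho(q)\leq L$, and there are balls $B_j=B(\rho,q,b_j)$, with $b_j\uparrow b_\rho(q)$, such that $w_{B_j}<0$ somewhere in $B_j\cap\{|z|\leq L\}$. In the limit we find a \emph{contact point}
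\begin{equation}\label{contact}
\hat x\in\overline B\cap\{|z|\leq L\}\qquad\text{with}\qquad(w_B/d)(\hat x)\leq0.
\end{equation}
Here $w_B/d$ is extended to $\partial B$ as the inner normal derivative of $w_B$. We choose one contact point and denote its $y$ component by $Y_\rho(q)$. We also associate with the critical ball the paraboloid
\[
P_{\rho,q}(y)=b_\rho(q)+\frac{|y-q|^2}{2\rho}.
\]
Since $\overline B\subset\{x_N\geq P_{\rho,q}(y)\}$, we have $|P_{\rho,q}(Y_\rho(q))|\leq L$.

\begin{lemma}\label{lemnear}
For every $\Lambda\geq1$ there is $C_\Lambda$ such that every critical ball of radius $\rho\geq C_\Lambda$ satisfies
\[
|w_B(x)|\leq C_\Lambda/\rho\qquad\text{if }\ |x-(Y_\rho(q),0)|\leq\Lambda\ \text{ and }\ d(x)\geq1/\Lambda.
\]
\end{lemma}

\begin{proof}
The function $W=w_B+C_1d/\rho$ is nonnegative in $A$. Since $f$ is locally Lipschitz, \eqref{kelvin} gives
\begin{equation}\label{eqW}
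|\Delta W|\leq C\big(W+(1+d)/\rho\big)\qquad\text{in }A.
\end{equation}
Let $x^1$ be the point with $d=4L$ on the radius of $B$ through $\hat x$. The annulus $\Omega=\{L<|x-x^1|<4L\}$ lies in $A$, and $\Delta W-C_2W\leq C_2/\rho$ in $\Omega$. Take Hopf's barrier $\phi=e^{-\alpha|x-x^1|^2}-e^{-16\alpha L^2}$. For a large $\alpha$ and a small $c>0$, both independent of $B$,
\[
\Delta\phi-C_2\phi\geq c,\qquad c\,(4L-|x-x^1|)\leq\phi\leq1\qquad\text{in }\Omega.
\]
Let $\mu=\min_{|x-x^1|=L}W$. If $c\mu\geq C_2/\rho$, the maximum principle gives $W\geq\mu\phi$ in $\Omega$. Then $W\geq c\mu d$ on the part $0\leq d\leq2L$ of the radius through $\hat x$, and \eqref{contact} yields $c\mu\leq C_1/\rho$. In either case $W(x^2)\leq C/\rho$ at some point $x^2$ with $|x^2-x^1|=L$.

Let $x$ be as in the statement. The segment from $x^2$ to $x$ has length at most $\Lambda+6L$, and $d\geq1/\Lambda$ on it by concavity. For large $\rho$ its $1/\Lambda$-neighbourhood lies in $A$. There the positive function $\widetilde W=W+1/\rho$ satisfies $|\Delta\widetilde W|\leq C_\Lambda\widetilde W$, by \eqref{eqW}. The Harnack inequality along the segment gives $W(x)\leq C_\Lambda/\rho$, and the claim follows.
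\end{proof}

We need the shape of the inversion on bounded sets. Let $B$ be a critical ball with paraboloid $P$, and put $h=P(0)$ and $\xi=\nabla P(0)=-q/\rho$. Then
\begin{equation}\label{slope}
|\xi|^2\leq2(h+L)/\rho.
\end{equation}
If $h$ and $x$ stay bounded as $\rho\to\infty$, we have
\[
\rho^2-|x-o|^2=2\rho\,(x_N-h-\xi\cdot y)+O(1),\qquad\frac{x-o}\rho=(\xi,0,-1)+O(1/\rho).
\]
Hence $\kappa=1+O(1/\rho)$ and $d-(x_N-h)\to0$. Since $x^B=x+(\kappa^2-1)(x-o)$ and $|\xi|^2=O(1/\rho)$,
\begin{equation}\label{expand}
x^B=\big(y+2(x_N-h)\xi,\ z',\ 2h+2\xi\cdot y-x_N\big)+O(1/\rho).
\end{equation}

The next proposition says that, over a unit ball around its contact point, a critical paraboloid lies below all the others, up to an error of the size of the curvatures.

\begin{proposition}\label{propkey}
There are $C_0\geq1$ and $\rho_0>16L$ with the following property. Let $\rho,\tilde\rho\geq\rho_0$, $q,\tilde q\in\R^M$, $P=P_{\rho,q}$, $\tilde P=P_{\tilde\rho,\tilde q}$ and $Y=Y_\rho(q)$. Then
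\begin{equation}\label{key}
|\nabla\tilde P(Y)-\nabla P(Y)|\leq\tilde P(Y)-P(Y)+C_0\max\{1/\rho,1/\tilde\rho\}.
\end{equation}
The same inequality holds with $\tilde P\equiv\ol$ and $1/\tilde\rho=0$.
\end{proposition}

\begin{proof}
Let $B$ and $\tilde B$ be the two critical balls. In the case $\tilde P\equiv\ol$, we take $\tilde B=\{x_N>\ol\}$, with the reflection in place of the inversion. Then Lemma \ref{lemtail}, \eqref{slope} and \eqref{expand} hold for $\tilde B$ with $1/\tilde\rho=0$.

Suppose the statement fails with $C_0=\rho_0=j$ for every large $j$. We mostly omit the index $j$, and we pass to subsequences freely. We translate in $y$ so that $Y=0$. The translates $u^j$ of $u$ converge to a profile $v>0$. Let $h,\xi$ and $\tilde h,\tilde\xi$ be the values and gradients of $P$ and $\tilde P$ at $0$, and let $a=\max\{1/\rho,1/\tilde\rho\}$. Our assumption is
\begin{equation}\label{contra}
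|\tilde\xi-\xi|>\tilde h-h+ja.
\end{equation}
We know that $|h|\leq L$ and $\tilde h\geq-L$. By \eqref{slope} and \eqref{contra}, $\tilde h$ is bounded. Hence $\xi,\tilde\xi\to0$, $h\to\lambda$ and $\tilde h\to\tilde\lambda\leq\lambda$.

Lemma \ref{lemnear} for $B$ gives $v=v_\lambda$. Lemma \ref{lemtail} for $\tilde B$ gives $v_{\tilde\lambda}\geq v$ in $\{x_N>\tilde\lambda\}$. Together they imply
\[
v(x',t)\leq v\big(x',t+2(\lambda-\tilde\lambda)\big)\qquad\text{for }t>\tilde\lambda.
\]
Since $v$ is positive and satisfies \eqref{dec}, we must have $\tilde\lambda=\lambda$.

Thus $\tau=|\tilde h-h|+|\tilde\xi-\xi|\to0$, and $a/\tau\to0$ by \eqref{contra}. Let $(\tilde h-h)/\tau\to\alpha$ and $(\tilde\xi-\xi)/\tau\to\eta$. Then
\begin{equation}\label{alphaeta}
|\alpha|+|\eta|=1,\qquad\alpha\leq|\eta|.
\end{equation}
Fix $x$ with $x_N>\lambda$. By Lemmas \ref{lemtail} and \ref{lemnear},
\[
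u^j(x^{\tilde B})-u^j(x^B)=w_{\tilde B}(x)-w_B(x)+O(a)\geq-C(x)\,a.
\]
By \eqref{expand}, both $x^B$ and $x^{\tilde B}$ tend to $(x',2\lambda-x_N)$, and
\[
\frac{x^{\tilde B}-x^B}{2\tau}\to\big((x_N-\lambda)\eta,\ 0,\ \alpha+\eta\cdot y\big).
\]
Dividing the previous inequality by $2\tau$ and passing to the limit, we obtain
\[
(\lambda-t)\,\eta\cdot\nabla_yv(y,z',t)+(\alpha+\eta\cdot y)\,\partial_Nv(y,z',t)\geq0\qquad\text{for all }t<\lambda.
\]
By \eqref{low}, \eqref{harnack} and \eqref{dec}, there are $c,S>0$ such that $v(y,0,\lambda)-v(y,0,\lambda-S)\geq c$ for all $y$. We take $z'=0$ and integrate over $\lambda-S<t<\lambda$. As $\nabla v$ is bounded, we get
\[
\alpha+\eta\cdot y\geq-C|\eta|\qquad\text{for all }y\in\R^M.
\]
This forces $\eta=0$, and then $\alpha\geq0$, which contradicts \eqref{alphaeta}.
\end{proof}

\section{Results with a lower bound}

We now study the distribution of the contact points. We set
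\[
\gamma=\frac1{4C_0},\qquad D_\rho(q)=2\rho\big(\ol-b_\rho(q)\big)+2C_0.
\]
For $\rho\geq\rho_0$, inequality \eqref{key} with $\tilde P\equiv\ol$ gives
\begin{equation}\label{top}
P_{\rho,q}(Y_\rho(q))\leq\ol+C_0/\rho,\qquad\text{that is,}\qquad|Y_\rho(q)-q|^2\leq D_\rho(q).
\end{equation}

\begin{lemma}\label{lemconvex}
Let $\rho\geq\rho_0$ and $q,e\in\R^M$ with $|e|\geq2C_0$. Then

$(i)$ $|Y_\rho(q+e)-Y_\rho(q)|\geq\gamma|e|$;

$(ii)$ $D_\rho(q+e)\leq D_\rho(q)+2|e|\sqrt{D_\rho(q)}+(1-\gamma)|e|^2$.
\end{lemma}

\begin{proof}
Let $\Phi(q)=\rho\,b_\rho(q)+|q|^2/2$. We multiply \eqref{key} by $\rho$, with $\tilde\rho=\rho$ and $\tilde q=q+e'$. The result is
\[
\Phi(q+e')-\Phi(q)\geq Y_\rho(q)\cdot e'+|e'|-C_0\qquad\text{for all }q,e'\in\R^M.
\]
Write $e=ke'$ with $k$ a positive integer and $2C_0\leq|e'|\leq4C_0$. Let $q_i=q+ie'$ and $Y_i=Y_\rho(q_i)$. Using the last inequality at $q_i$ and at $q_{i+1}$, we find
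\[
Y_i\cdot e'+\tfrac12|e'|\leq\Phi(q_{i+1})-\Phi(q_i)\leq Y_{i+1}\cdot e'-\tfrac12|e'|.
\]
Hence $Y_i\cdot e'\geq Y_0\cdot e'+i|e'|$. Summing over $0\leq i<k$,
\begin{equation}\label{convex}
\Phi(q+e)-\Phi(q)-Y_\rho(q)\cdot e\geq\tfrac12k^2|e'|\geq\tfrac\gamma2|e|^2.
\end{equation}
Adding the same inequality with $q$ and $q+e$ exchanged gives $(i)$. In terms of $D_\rho$, \eqref{convex} reads
\[
D_\rho(q+e)\leq D_\rho(q)-2(Y_\rho(q)-q)\cdot e+(1-\gamma)|e|^2,
\]
and $(ii)$ follows from \eqref{top}.
\end{proof}

For $0<\delta\leq1/\rho_0$ we collect the contact points of large spheres which lie at height close to $\ol$:
\[
E_\delta=\big\{Y_\rho(q):\ \rho\geq1/\delta,\ q\in\R^M,\ P_{\rho,q}(Y_\rho(q))\geq\ol-\delta\big\}.
\]
We also put $G_\delta=\{y:\dist(y,E_\delta)<1\}$. Both sets increase with $\delta$.

The set $E_\delta$ is never empty. Indeed, by the definition of $\ol$ there are $\lambda\in(\ol-\delta,\ol)$ and a point of $\{x_N>\lambda\}$ where $u_\lambda<u$. By Lemma \ref{lemtail}, $B(\rho,0,\lambda)$ is not admissible for large $\rho$. For such $\rho$ we have $b_\rho(0)\geq\lambda$, and so $Y_\rho(0)\in E_\delta$.

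In the next two proofs, $B_r(y)$ denotes a ball of $\R^M$.

\begin{lemma}\label{lemgrow}
There are $K,r_0>1$ such that, if $0<K\delta\leq1/\rho_0$ and $r=\dist(y,E_\delta)\geq r_0$, then
\[
|(G_{K\delta}\setminus G_\delta)\cap B_r(y)|\geq r_0^{-M}|B_r(y)|.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/2)$ so small that
\[
\theta^2+2\theta(1+2\theta)+(1-\gamma)(1+2\theta)^2\leq(1-2\theta)^2,
\]
and set
\[
K=\frac{3C_0}{\theta^2},\qquad r_0=\frac{8C_0}\theta,\qquad\rho=\frac{\theta^2r^2}{6C_0\delta}\geq\frac1\delta.
\]
Choose $y^0\in E_\delta$ with $r\leq|y^0-y|\leq(1+\theta)r$. We apply \eqref{key} to the paraboloid $P$ which puts $y^0$ in $E_\delta$ and to $\tilde P=P_{\rho,y^0}$. This gives $b_\rho(y^0)\geq\ol-(1+C_0)\delta$, and therefore
\[
D_\rho(y^0)\leq6C_0\rho\delta=\theta^2r^2.
\]
Let $q\in B_{\theta r}(y)$. Then $2C_0\leq|q-y^0|\leq(1+2\theta)r$, so Lemma \ref{lemconvex}$(ii)$ yields $D_\rho(q)\leq(1-2\theta)^2r^2$. By \eqref{top} and the definition of $D_\rho$,
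\[
|Y_\rho(q)-y|\leq(1-\theta)r\leq r-2,\qquad b_\rho(q)\geq\ol-\frac{r^2}{2\rho}=\ol-K\delta.
\]
Thus $Y_\rho(q)\in E_{K\delta}$, and the unit ball around $Y_\rho(q)$ lies in $(G_{K\delta}\setminus G_\delta)\cap B_r(y)$.

A maximal family of points $q\in B_{\theta r}(y)$ with mutual distances at least $8C_0$ has at least $(r/r_0)^M$ elements. By Lemma \ref{lemconvex}$(i)$, the corresponding unit balls are disjoint.
\end{proof}

\begin{proposition}\label{propdensity}
For $0<\delta\leq1/\rho_0$, the set $Z=\{y:\dist(y,E_\delta)\geq r_0\}$ has density zero: $|Z\cap B_R(0)|/|B_R(0)|\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Fix an integer $k\geq1$ and a point $y^*\in E_{K^{-k}\delta}$. Let $R>0$ and $1\leq i\leq k$. For $y\in Z\cap B_R(y^*)$, the radius $r(y)=\dist(y,E_{K^{-i}\delta})$ lies in $[r_0,R]$. By the Vitali covering lemma, we can select disjoint balls $B_{r(y)}(y)\subset B_{2R}(y^*)$ whose fivefold enlargements cover $Z\cap B_R(y^*)$. Applying Lemma \ref{lemgrow} to each of them, we get
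\[
\big|(G_{K^{1-i}\delta}\setminus G_{K^{-i}\delta})\cap B_{2R}(y^*)\big|\geq(5r_0)^{-M}|Z\cap B_R(y^*)|.
\]
The sets on the left are disjoint for different $i$. Summing over $i$,
\[
|Z\cap B_R(y^*)|\leq\frac{(10r_0)^M}{k}\,|B_R(y^*)|.
\]
The upper density of $Z$ does not depend on the centre of the balls, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Everything above applies also to $u(x',-x_N)$. This produces a number $\ul$, with $u_{\ul}\geq u$ in $\{x_N<\ul\}$, and sets $E'_\delta$. By Proposition \ref{propdensity}, for every large $j$ there are points $Y^j\in E_{1/j}$ and $\tilde Y^j\in E'_{1/j}$ with $|Y^j-\tilde Y^j|<2r_0$. Along a subsequence, $Y^j$ and $\tilde Y^j$ define positive profiles $v$ and $\tilde v$, which differ by a translation in $y$.

The balls which put $Y^j$ in $E_{1/j}$ have radii tending to infinity. By \eqref{top}, the values of their paraboloids at $Y^j$ tend to $\ol$. Hence Lemma \ref{lemnear} and \eqref{expand} give $v=v_{\ol}$. In the same way $\tilde v=\tilde v_{\ul}$, and so $v=v_{\ul}$. If $\ul\neq\ol$, then $v$ is periodic in $x_N$, which contradicts \eqref{dec}. Therefore $\ul=\ol$. Now $u_{\ol}\geq u$ on both sides of $\{x_N=\ol\}$, which means that $u=u_{\ol}$.

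For $\lambda>\ol$, the function $u_\lambda-u$ is nonnegative in $\{x_N>\lambda\}$. It is not identically zero, because $u$ is not periodic in $x_N$. The strong maximum principle and the Hopf lemma give $\partial_Nu<0$ on $\{x_N=\lambda\}$.

The hypotheses are invariant under orthogonal transformations of $z$. So for each unit vector $\nu\in\R^n$, $u$ is symmetric about a hyperplane $\{z\cdot\nu=\lambda(\nu)\}$, and $\nu\cdot\nabla_zu<0$ in $\{z\cdot\nu>\lambda(\nu)\}$. A maximum point $z^0$ of $u(0,\cdot)$ must satisfy $z^0\cdot\nu=\lambda(\nu)$ for all $\nu$. This proves \eqref{sym}.
\end{proof}

\section{Results without a lower bound}

In this section $f$ satisfies \eqref{condf}, but \eqref{low} is no longer assumed. Part $(ii)$ of the next lemma is an instability statement, proved with the quotient argument of \cite{BCN}. For related Liouville theorems on stable solutions, see \cite{LWWW}.

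\begin{lemma}\label{lemunstable}
Let $v>0$ be a bounded solution to \eqref{eq} satisfying \eqref{dec}. Then

$(i)$ $\sup v>\varepsilon$;

$(ii)$ the equation $-\Delta\phi=f'(v)\phi$ has no positive solution in $\R^N$.
\end{lemma}

\begin{proof}
$(i)$ By \eqref{dec}, some profile of $v$ attains the value $\sup v$. If $\sup v\leq\varepsilon$, this profile is subharmonic, hence a positive constant. This contradicts \eqref{dec}.

$(ii)$ Suppose that $\phi>0$ is a solution, and put $\sigma=\partial_Nv/\phi$. Then $\operatorname{div}(\phi^2\nabla\sigma)=0$. We test with $\sigma\zeta^2$, where $\zeta$ is a cutoff function. With balls of $\R^N$ centred at the origin, this gives
\begin{equation}\label{cacc}
\int_{B_{2R}}\phi^2|\nabla\sigma|^2\leq\frac C{R^2}\int_{B_{3R}}|\nabla v|^2.
\end{equation}
Let $S=\{v>\varepsilon\}$ and $V(R)=|S\cap B_R|$. By \eqref{dec}, there is $\ell$ such that $v(x\pm\ell e_N)\leq\varepsilon/2$ for all $x\in S$. Since $D^2v$ is bounded, for $x\in S$ the ball $B_{2\ell}(x)$ contains two balls of a fixed radius, on which $\partial_Nv\geq\varepsilon/(4\ell)$ and $\partial_Nv\leq-\varepsilon/(4\ell)$ respectively. By the Harnack inequality, $\phi$ is comparable to $\phi(x)$ on $B_{2\ell}(x)$. The Poincar\'e inequality then gives
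\[
\int_{B_{2\ell}(x)}\phi^2|\nabla\sigma|^2\geq c>0\qquad\text{for all }x\in S.
\]
Integrating over $x\in S\cap B_R$ and using \eqref{cacc}, we get $V(R)\leq CR^{-2}\int_{B_{3R}}|\nabla v|^2$ for $R\geq2\ell$. On the other hand, $-\Delta v\leq C\,\mathbf 1_S$. Testing this inequality with $v\zeta^2$ and using $v^2\leq Cv$, we arrive at
\begin{equation}\label{iter}
V(R)\leq\frac C{R^2}V(4R)+\frac C{R^4}\int_{B_{4R}}v.
\end{equation}

Suppose that $V(R)=O(R^k)$ as $R\to\infty$, for some $k\geq0$. We claim that $\int_{B_R}v=O(R^{k+2})$. This is clear if $k\geq N-2$. If $k<N-2$, let $\bar v(r)$ be the mean of $v$ on $\partial B_r$. It tends to $0$ by \eqref{dec}, and $-\bar v'(r)\leq Cr^{1-N}V(r)$. So $\bar v(r)=O(r^{k+2-N})$, and the claim follows.

By \eqref{iter} we then have $V(R)=O(R^{k-2})$. Starting from $k=N$, after finitely many steps we find $V(R)\to0$. So the open set $S$ is empty, which contradicts $(i)$.
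\end{proof}

\begin{proposition}\label{prophalf}
Let $v>0$ be a bounded solution to \eqref{eq} satisfying \eqref{dec}, with $v\leq\varepsilon$ in $\{y_1>0\}$. Then $v$ has a positive profile which satisfies \eqref{decmore} and is obtained by translating only in $y_2,\dots,y_M$. If $M=1$, this profile is $v$ itself.
\end{proposition}

\begin{proof}
By Lemma \ref{lemunstable}$(i)$, every profile along a sequence with $y^j_1\to+\infty$ vanishes. Hence $v\to0$ as $y_1\to+\infty$, uniformly in all the other variables.

Let $v^\lambda$ be the reflection of $v$ in $\{y_1=\lambda\}$. Let $J$ be the set of all $\lambda$ such that $v>v^\lambda$ somewhere in $\{y_1>\lambda\}$. If $J$ were empty, then $-\partial_1v$ would be a nonnegative, nontrivial solution of the linearized equation. It would thus be positive, against Lemma \ref{lemunstable}$(ii)$. So $J\neq\emptyset$.

For each $\lambda\in J$ there is a point of $\{y_1>\lambda\}$ where $v>\max\{v^\lambda,\varepsilon\}$. Otherwise, by \eqref{condf}, $(v-v^\lambda)^+$ would be a bounded subharmonic function in this half-space with zero boundary values, and it would vanish by the Phragm\'en--Lindel\"of principle. At such a point, $\lambda<y_1\leq0$ and $|z|$ is bounded independently of $\lambda$. In particular $\lambda^*=\sup J\leq0$, and $v\leq v^{\lambda^*}$ in $\{y_1>\lambda^*\}$ by continuity.

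Take $\lambda_j\in J$ with $\lambda_j\to\lambda^*$, together with points as above. Translate in $y_2,\dots,y_M$ so that these coordinates of the points vanish. In the limit we obtain a profile $\tilde v$, with $\tilde v\leq\tilde v^{\lambda^*}$ in $\{y_1>\lambda^*\}$, and a point $\hat x=(\hat y,\hat z)$ with $\tilde v(\hat x)\geq\varepsilon$. Either $\hat y_1>\lambda^*$ and $\tilde v(\hat x)=\tilde v^{\lambda^*}(\hat x)$, or $\hat y_1=\lambda^*$ and $\partial_1\tilde v(\hat x)\geq0$. The strong maximum principle or the Hopf lemma gives $\tilde v=\tilde v^{\lambda^*}$. Hence $\tilde v$ decays uniformly also as $y_1\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thalt}]
If \eqref{low} holds, we apply Theorem \ref{thmain}. Otherwise $u(y^j,0)\to0$ along some sequence. The set $\Sigma=\{y:\max_zu(y,z)\geq\varepsilon\}$ is closed, and it is nonempty by Lemma \ref{lemunstable}$(i)$. By \eqref{dec} and \eqref{harnack}, $r_j=\dist(y^j,\Sigma)\to\infty$.

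Let $\hat y^j$ be a point of $\Sigma$ nearest to $y^j$. After passing to a subsequence and rotating $\R^M$, we have $(y^j-\hat y^j)/r_j\to e_1$. A profile $v$ along $\hat y^j$ satisfies $\max_zv(0,z)\geq\varepsilon$, and $v\leq\varepsilon$ in $\{y_1>0\}$. Since profiles of $v$ are profiles of $u$, Proposition \ref{prophalf} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgrad}]
Profiles along sequences $|y^j|\to\infty$ do not depend on $y$. By Lemma \ref{lemunstable}$(i)$, the limit values at infinity of the continuous function $\mu(y)=\max_zu(y,z)$ lie in $\{0\}\cup(\varepsilon,\infty)$. So, for large $R$, on each connected component of $\{|y|>R\}$ either $\mu>\varepsilon/2$ or $\mu(y)\to0$ as $|y|\to\infty$.

If the first case occurs on every component, then \eqref{harnack} gives \eqref{low}, and Theorem \ref{thmain} applies. Otherwise $u(x)\to0$ as $|x|\to\infty$. This is immediate for $M\geq2$, where there is only one component, and it follows from Proposition \ref{prophalf} for $M=1$. We conclude by the theorem of \cite{GNN,LN} recalled in the introduction.
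\end{proof}

\section{Solutions decaying in $n+1$ variables}

We exclude the second alternative of Theorem \ref{thalt} by means of a Pohozaev identity with a slowly varying weight.

\begin{proof}[Proof of Theorem \ref{thpower}]
Let $Q(s)=(n-1)sf(s)-2(n+1)F(s)$. Since $Q(s)/s^2\to-2f'(0)>0$ as $s\to0$, assumption \eqref{poh} gives $Q(s)\geq cs^2$ on $[0,\sup u]$, with $c>0$.

Suppose that $u$ has a positive profile $v$ satisfying \eqref{decmore}. Write $\zeta=(y_1,z)\in\R^{n+1}$, $y''=(y_2,\dots,y_M)$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. As $f'(0)<0$, the maximum principle and gradient estimates show that $v$ and $\nabla v$ decay exponentially in $\zeta$, uniformly in $y''$. For small $\mu>0$ let $\eta=e^{-\mu\langle y''\rangle}$, so that $|\nabla\eta|\leq\mu\eta$, and let
\[
I=\int_{\R^N}\eta\,\langle\zeta\rangle\big(|\nabla v|^2+v^2\big)<\infty.
\]
The constants below do not depend on $\mu$.

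For large $|\zeta|$ we have $-vf(v)\geq\frac12|f'(0)|v^2$. Testing the equation with $\eta\langle\zeta\rangle v$, we therefore get
\[
c'I\leq C\int\eta v^2+\int\eta\,v|\nabla v|+\mu I
\]
for some $c'>0$. By Young's inequality, $I\leq C\int\eta v^2$ for small $\mu$.

Next we test with $\eta v$ and with $\eta\,\zeta\cdot\nabla_\zeta v$, which gives
\begin{gather*}
\int\eta\,vf(v)=\int\eta|\nabla v|^2+O(\mu I),\\
2(n+1)\int\eta F(v)=(n+1)\int\eta|\nabla v|^2-2\int\eta|\nabla_\zeta v|^2+O(\mu I).
\end{gather*}
Combining the two identities,
\[
\int\eta\big(Q(v)+2|\nabla_{y''}v|^2\big)=O(\mu I).
\]
Hence $c\int\eta v^2\leq C\mu\int\eta v^2$, which is impossible for small $\mu$. By Theorem \ref{thalt}, \eqref{sym} and \eqref{low} hold.

For equation \eqref{power} we have
\[
Q(s)=2s^2+\Big(n-1-\frac{2(n+1)}{p+1}\Big)s^{p+1},
\]
which is positive for all $s>0$ when $n\geq2$ and $p\geq\frac{n+3}{n-1}$.
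\end{proof}

\section{Solutions with an algebraic decay rate}

\begin{proof}[Proof of Theorem \ref{thfast}]
In Sections 2 and 3, condition \eqref{condf} served only to prove Lemma \ref{lemtail}. It is enough to reprove that lemma for $|b|\leq L$ and every sufficiently large $L$, with $\varepsilon$ omitted from \eqref{defL}. Indeed, the lemma was applied with $b>L$ only to show that $u_b\geq u$ in $\{x_N>b\}$, and for this purpose we may replace $L$ by $b$.

Fix $0<\sigma<\min\{1,m\beta-2\}$, and let $B$ be admissible with $|b|\leq L$. The constants $c,C$ below do not depend on $L$. At points of $A$ where $w_B<0$ we have $|z|>L$ and $0<u(x)-u(x^B)\leq|w_B|+Cd/\rho$. Moreover $|f|+|f'|\leq C|z|^{-2-\sigma}$ on $[0,u(x)]$. At these points, \eqref{kelvin} gives
\begin{equation}\label{fast1}
\Delta w_B\leq C|z|^{-2-\sigma}\big(|w_B|+d/\rho\big).
\end{equation}
Let $\zeta=(z',x_N-b)$ and $s=|\zeta|$, and set
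\[
\tilde d=\frac{\rho^2-|x-o|^2}{2\rho}=x_N-b-\frac{|y-q|^2+s^2}{2\rho},\qquad\chi(s)=1+\Big(1+\frac{s^2}{L^2}\Big)^{-\sigma/2}.
\]
The barrier $\Psi=\tilde d\,\chi(s)$ satisfies $\frac34d\leq\Psi\leq2d$ in $A$. We have $\Delta\tilde d=-N/\rho$, $\zeta\cdot\nabla_z\tilde d\geq\tilde d-s^2/(2\rho)$ and $-1\leq s\chi'\leq0$. Therefore
\[
\Delta\Psi\leq\tilde d\Big(\chi''+\frac{n+1}s\chi'\Big)+\frac{s|\chi'|-N\chi}\rho\leq-\frac{\sigma(n-\sigma)L^\sigma\,\tilde d}{(L^2+s^2)^{1+\sigma/2}}.
\]
Since $L^2+s^2\leq5|z|^2$ for $|z|>L$, we obtain
\begin{equation}\label{fast2}
\Delta\Psi\leq-cL^\sigma|z|^{-2-\sigma}\Psi\qquad\text{in }A\cap\{|z|>L\}.
\end{equation}

The number $\mu=\sup_A(-w_B/\Psi)$ is finite, because $w_B$ is $C^1$ and vanishes on $\partial B$. Suppose that $\mu\rho\geq2+6\sup u$. Then $W=w_B+\frac\mu2\Psi$ is nonnegative on $\partial A$. Where $W<0$ we have $w_B<0$ and $|w_B|+d/\rho\leq2\mu\Psi$. If $L$ is large, \eqref{fast1} and \eqref{fast2} give $\Delta W<0$ there. Hence $W\geq0$ in $A$, that is, $\mu\leq\mu/2$, a contradiction.

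So $\mu\rho<2+6\sup u$, and $w_B\geq-C_1d/\rho$ in $A$ with $C_1=4+12\sup u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69--94.

\bibitem{BF} J. Busca, P. Felmer, \emph{Qualitative properties of some bounded positive solutions to scalar field equations}, Calc. Var. Partial Differential Equations 13 (2001), 191--211.

\bibitem{Ca} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{D} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.

\bibitem{FMR} A. Farina, A. Malchiodi, M. Rizzi, \emph{Symmetry properties of some solutions to some semilinear elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1209--1234. Theorem numbers refer to arXiv:1409.6113.

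\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{GMX} C. Gui, A. Malchiodi, H. Xu, \emph{Axial symmetry of some steady state solutions to nonlinear Schr\"odinger equations}, Proc. Amer. Math. Soc. 139 (2011), 1023--1032.

\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989), 465--503.

\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{Li} C. Li, \emph{Monotonicity and symmetry of solutions of fully nonlinear elliptic equations on unbounded domains}, Comm. Partial Differential Equations 16 (1991), 585--615.

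\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.

\bibitem{LZ} Y. Y. Li, M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

\bibitem{LWWW} Y. Liu, K. Wang, J. Wei, K. Wu, \emph{On Dancer's conjecture for stable solutions with sign-changing nonlinearity}, arXiv:2312.00998.

\bibitem{Mo} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, arXiv:1811.04914.

\bibitem{PV} P. Pol\'a\v{c}ik, D. A. Valdebenito, \emph{The existence of partially localized periodic-quasiperiodic solutions and related KAM-type results for elliptic equations on the entire space}, arXiv:2008.08406.

\bibitem{S} O. Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math. (2) 169 (2009), 41--78.

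\end{thebibliography}

\end{document}
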